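# Double points and secant varieties of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Alexander–Hirschowitz theorem, with no exceptional cases, for general polarized complex abelian varieties of every dimension and type. We also prove uniqueness of the general secant decomposition in every subgeneric rank.

## Contents

§1. The interpolation problem

§2. Degeneration of theta functions

§3. Polynomials on a box

§4. Independence of double points

§5. Hessians

§6. Secant varieties

## Introduction

By the theorem of Alexander and Hirschowitz [AH], general double points of a projective space impose the expected number of conditions on forms of degree at least three, apart from four exceptions. We solve the corresponding problem for theta functions.

Let $(A,L)$ be a general polarized complex abelian variety of dimension $g$ and of any given type, and let $d=h^0(L)$. Our results are as follows.

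(1) For every $r$, the number of conditions that $r$ general double points impose on $H^0(L)$ is $\min(r(g+1),d)$ (Theorem 1.2).

(2) If $r(g+1)<d$, a general divisor in $|L|$ singular at $r$ general points has an ordinary double point at each of them (Theorem 1.3).

(3) Every secant variety of the image of $A$ under $|L|$ has the expected dimension. If it is not the whole space, its general point has a unique decomposition (Theorem 1.4).

The case of type $(2,\dots,2)$ concerns Kummer varieties (Corollary 1.5).

We degenerate theta functions to polynomials on $(\mathbb P^1)^g$. The limit alone does not suffice, because all three statements have counterexamples there. However, an abelian variety near the limit remembers that opposite faces of $(\mathbb P^1)^g$ are glued with a twist. When a double point approaches a face at the right speed, the gluing adds a free diagonal entry to its Hessian without changing the linear conditions (Proposition 2.3). At another speed, it supplies a missing linear condition (Proposition 2.4).

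Our main input is the theorem of Laface and Postinghel [LP] on products of projective lines, which extends that of Catalisano, Geramita and Gimigliano [CGG]. For non-primitive polarizations outside a short list, (1) follows from it directly by degeneration. The other cases of (1), and the statement (2), need further arguments. The degenerations are those of Mumford [Mu], and degenerations were applied to linear systems on general abelian varieties in [DHS]. The passage from (2) to uniqueness is due to Chiantini and Ciliberto [CC1], [CC2].

Weakly defective surfaces are classified in [CC1]. In arbitrary dimension, the closest result we know is that of Blomenhofer and Casarotti [BlC]. Applied to the theta group, it gives (1) for every $(A,L)$, but only when $|r-d/(g+1)|\ge g+1$. Massarenti and Mella [MM] deduce uniqueness from non-defectivity when $(r+1)(g+1)\le d$ and the Gauss map is non-degenerate. This does not reach the last subgeneric rank unless $g+1$ divides $d$. For uniqueness in the case of projective spaces, see [COV].

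The theorems are stated in Section 1. Section 2 computes the limits of theta functions, and Section 3 collects facts about polynomials. The statements (1), (2) and (3) are proved in Sections 4, 5 and 6, respectively.

## 1. The interpolation problem

We work over $\mathbb C$. Fix $g\ge1$ and a type $(d_1,\dots,d_g)$, where $d_1|\cdots|d_g$. Put $d=d_1\cdots d_g$.

**1.1.** Let $L$ be an ample line bundle of this type on an abelian variety $A$, so that $h^0(L)=d$. For $z=(z_1,\dots,z_r)\in A^r$, let
$$\Phi_z\colon H^0(A,L)\longrightarrow\bigoplus_{i=1}^r L\otimes\mathcal O_A/\mathfrak m_{z_i}^2$$
be the map that takes 1-jets. A section in its kernel has a Hessian at each $z_i$. The point $z_i$ is an *ordinary double point* of its divisor if this Hessian is non-degenerate.

Let $X\subset\mathbb P^{d-1}$ be the closure of the image of the rational map given by $|L|$. Let $\sigma_r(X)$ be the closure of the union of the linear spans of $r$ points of $X$.

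In the next three theorems, $(A,L)$ is general, that is, it belongs to a suitable dense Zariski open subset of the moduli space.

**1.2. Theorem.** *For every $r\ge1$ and general $z\in A^r$, the rank of $\Phi_z$ is $\min(r(g+1),d)$.*

**1.3. Theorem.** *Assume $r(g+1)<d$, and let $z\in A^r$ be general. Then a general element of $\operatorname{Ker}\Phi_z$ has a non-degenerate Hessian at every $z_i$.*

**1.4. Theorem.** *For every $r\ge 1$, we have $\dim\sigma_r(X)=\min(r(g+1),d)-1$. If $r(g+1)<d$, a general point of $\sigma_r(X)$ lies in the span of exactly one set of $r$ points of $X$.*

**1.5. Corollary.** *Let $\theta$ be the Riemann theta function of a general principally polarized abelian variety $A$ of dimension $g$. A general theta function of order two is a linear combination of $\lceil 2^g/(g+1)\rceil$ products $\theta(w+z_i)\theta(w-z_i)$, and of no fewer. If $r(g+1)<2^g$, a general linear combination of $r$ such products determines the set $\{\pm z_1,\dots,\pm z_r\}\subset A$.*

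**1.6. Remark.** The generality of $(A,L)$ cannot be dropped. For a product of elliptic curves with the product polarization of type $(2,\dots,2)$, the variety $X$ is the Segre variety $(\mathbb P^1)^g$. Then Theorem 1.2 fails for $(g,r)=(4,3)$ by [CGG], and uniqueness fails for $(g,r)=(5,5)$ by [BoC].

**1.7.** We reduce Theorems 1.2 and 1.3 to the construction of examples.

With a suitable level structure, the pairs $(A,L)$, taken up to translation of $L$, form an algebraic family over an irreducible base ([BL], Chapter 8). On the $r$-fold fiber power of this family, the rank of $\Phi_z$ is lower semicontinuous. Over the locus where $\Phi_z$ is surjective, the kernels form a vector bundle with irreducible total space. On this bundle, non-degeneracy of the Hessian at $z_i$ is an open condition, and the symmetric group permutes these $r$ conditions.

Only finitely many $r$ matter. For each of them, it is therefore enough to find:

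- for Theorem 1.2, one triple $(A,L,z)$ with the required rank;
- for Theorem 1.3, one triple with $\Phi_z$ surjective, and one element of $\operatorname{Ker}\Phi_z$ with non-degenerate Hessian at $z_1$.

**1.8.** We use the following fact repeatedly. Let $\Phi_\varepsilon\to\Phi_0$ be a convergent family of linear maps between fixed finite-dimensional spaces. Then $\operatorname{rank}\Phi_\varepsilon\ge\operatorname{rank}\Phi_0$ for small $\varepsilon$. If $\Phi_0$ is surjective, every element of $\operatorname{Ker}\Phi_0$ is a limit of elements of $\operatorname{Ker}\Phi_\varepsilon$.

## 2. Degeneration of theta functions

In this section, we compute two limits of theta functions. The theorems are trivial for $d=1$, so we assume $d>1$.

**2.1.** Rearrange the $d_j$ as $m_1,\dots,m_g$, with
$$m_1,\dots,m_t\ge2,\qquad m_{t+1}=\dots=m_g=1.$$
Put $s=g-t$. Let $N_j=m_j-1$ for $j\le t$, and $N_j=1$ for $j>t$. Let
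$$S=\prod_{j=1}^t\{0,\dots,N_j\},\qquad P=\bigoplus_{k\in S}\mathbb C x^k\subset\mathbb C[x_1,\dots,x_t],\qquad T=(\mathbb C^\times)^t .$$
Thus $\dim P=d$. The torus $T$ acts on $\mathbb C^t$ by coordinatewise multiplication.

For $f\in P$ and $j\le t$, we denote by $f^{(j)}$ the coefficient of $x_j^{N_j}$ in $f$. It is a polynomial in the other variables.

We write a point of $\mathbb C^g$ as $y=(x,u)$, with $x\in\mathbb C^t$ and $u=(u_{t+1},\dots,u_g)$.

**2.2.** Let $M=\operatorname{diag}(m_1,\dots,m_g)$ and $\mathbf e(\cdot)=\exp(2\pi\sqrt{-1}\,\cdot)$. For $\tau$ in the Siegel upper half space, put $A_\tau=\mathbb C^g/(\mathbb Z^g+\tau M\mathbb Z^g)$. The theta line bundle of $\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$ pulls back to a line bundle $L_\tau$ on $A_\tau$ of the given type. A basis of $H^0(L_\tau)$ is
$$\sum_{l\in(k,0)+M\mathbb Z^g}\mathbf e\bigl(\tfrac12\,l^{\mathsf T}\tau l+l^{\mathsf T}w\bigr)\qquad(k\in S).$$

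We use the variables
$$q_j=\mathbf e\bigl(\tfrac12(N_j+1)\tau_{jj}\bigr),\qquad c_{ij}=c_{ji}=\mathbf e(\tau_{ij})\ \ (i\ne j),\qquad y_j=\mathbf e\bigl(w_j+\tfrac12N_j\tau_{jj}\bigr).$$
Once the $c_{ij}\in\mathbb C^\times$ are fixed, all sufficiently small nonzero $q_j$ come from some $\tau$.

For $l\in\mathbb Z^g$, let $\bar l\in S\times\{0\}$ be its residue modulo $M\mathbb Z^g$. Divide the $k$-th basis element by its coefficient of $y^{(k,0)}$. This gives an isomorphism $P\to H^0(L_\tau)$, which sends $f=\sum a_kx^k$ to
$$F_f(y)=\sum_{l\in\mathbb Z^g}a_{\bar l}\;\prod_{i<j}c_{ij}^{\,l_il_j-\bar l_i\bar l_j}\;\prod_jq_j^{\nu_j(l_j)}\;y^l,\qquad 
\nu_j(l_j)=\frac{(l_j-\bar l_j)(l_j+\bar l_j-N_j)}{N_j+1}.$$
The map $(\mathbb C^\times)^g\to A_\tau$ is a covering, so jets and Hessians can be computed with $F_f$.

The function $\nu_j$ takes integer values and grows quadratically. It also satisfies
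$$\nu_j(n)=0\ \ (0\le n\le N_j),\quad \nu_j(n)\ge1\ \ (n>N_j),\quad \nu_j(-1)=1,\quad \nu_j(n)>-n\ \ (n\le-2).\tag{$*$}$$
For $j>t$, this is clear from $\nu_j(n)=n(n-1)/2$. For $j\le t$, the first two assertions are immediate. For the others, let $h\ge 1$ and let $k$ be the residue of $-h$. Then $\nu_j(-h)=(h+k)(h+N_j-k)/m_j$. This equals $2h-1$ if $h+k=m_j$, and is at least $2h$ otherwise.

From now on we take $c_{ij}=1$ for $i,j>t$, and we put
$$b_j=(c_{1j},\dots,c_{tj})\in T\qquad(j>t).$$
The $b_j$, and the $c_{ij}$ with $i<j\le t$, are independent parameters.

Regard $F_f$ as a series in $q$. Its constant term is the polynomial
$$F^0_f(x,u)=\sum_{E\subset\{t+1,\dots,g\}}\Bigl(\prod_{j\in E}u_j\Bigr)\,f\Bigl(\Bigl(\prod_{j\in E}b_j\Bigr)x\Bigr).$$
Let $G_{j,f}$ be the coefficient of $q_jy_j^{-1}$ after the other $q_i$ are set to zero. It is a polynomial in the $y_i$ with $i\ne j$. The formula for $F_f$ gives
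$$G_{j,f}(x,0)=\begin{cases}f^{(j)}\bigl((c_{ij}^{-m_j}x_i)_{i\le t,\ i\ne j}\bigr)&(j\le t),\\[2pt] f(b_j^{-1}x)&(j>t).\end{cases}\tag{$**$}$$

**2.3. Proposition.** *Fix the $c_{ij}$, and fix $\lambda_1,\dots,\lambda_g\in\mathbb C^\times$. Put $q_j=\lambda_j\varepsilon^3$. Let $y\in\mathbb C^g$, and let $y(\varepsilon)$ be obtained from $y$ by replacing each zero coordinate with $\varepsilon$. Then the following hold for every $f\in P$ as $\varepsilon\to0$.*

(1) *The 1-jet of $F_f$ at $y(\varepsilon)$ tends to the 1-jet of $F_f^0$ at $y$.*

(2) *The matrix of second derivatives of $F_f$ at $y(\varepsilon)$ tends to*
$$\operatorname{Hess}F^0_f(y)+\sum_{j:\,y_j=0}2\lambda_j\,G_{j,f}(y)\,E_{jj},$$
*where $E_{jj}$ is the diagonal matrix unit.*

*Proof.* Differentiate the term with index $l$ a total of at most two times, say $n_j$ times with respect to $y_j$. We count the power of $\varepsilon$ contributed by each coordinate.

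If $y_j\ne0$, the exponent is $3\nu_j(l_j)$, which is positive unless $0\le l_j\le N_j$.

If $y_j=0$, the exponent is $3\nu_j(l_j)+l_j-n_j$. For $0\le l_j\le N_j$, either it is nonnegative or the derivative vanishes. For other $l_j$, it is positive by $(*)$, except that it is zero when $l_j=-1$ and $n_j=2$.

So the terms that survive are those of $F^0_f$, together with the second $y_j$-derivatives of $q_jy_j^{-1}G_{j,f}$ for $y_j=0$. These give the stated limits.

We may pass to the limit termwise. Indeed, the coefficients are bounded by $C^{1+|l|^2}$, while the exponent of $\varepsilon$ is at least $C'|l|^2-C''$ with $C'>0$. ∎

**2.4. Proposition.** *Assume $s=0$, and fix $j$ and the parameters $c$. Put $q_1=\dots=q_g=\varepsilon^3$ and $x_j=\varepsilon^3/v$. Then, as $\varepsilon\to 0$,*
$$F_f\longrightarrow f|_{x_j=0}+v\,G_{j,f},$$
*locally uniformly in $v\in\mathbb C^\times$ and $x_i\in\mathbb C^\times$ $(i\ne j)$.*

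*Proof.* The $j$-th coordinate contributes the factor $\varepsilon^{3(\nu_j(l_j)+l_j)}v^{-l_j}$. By $(*)$, the exponent is nonnegative, and it vanishes exactly for $l_j=0,-1$. The rest is as in the previous proof. ∎

## 3. Polynomials on a box

We say that $f\in P$ is *singular* at a point if its 1-jet there is zero. The following is the main theorem of [LP], written in terms of the $m_j$. For $t=1$ it is Hermite interpolation.

**3.1. Theorem** (Laface–Postinghel). *The polynomials in $P$ singular at $r$ general points of $\mathbb C^t$ form a subspace of codimension $\min(r(t+1),d)$, unless $(m_1,\dots,m_t;r)$ is, up to the order of the $m_j$, one of*
$$(3,\,2a+1;\ 2a+1),\qquad(2,\,2,\,2a+1;\ 2a+1),\qquad(3,3,3;\ 7),\qquad(2,2,2,2;\ 3),$$
*with $a\ge1$. In these cases the codimension is smaller by one.*

We call these cases *exceptional*. In each of them, $r\ge3$, $\ (r-1)(t+1)<d\le r(t+1)+1$, and the codimension is at least $d-2$.

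**3.2.** The space $P$ is stable under translations of $\mathbb C^t$. For $j\le t$ and $\alpha\in\mathbb C$, it also has the automorphism
$$(h_\alpha f)(x)=(1+\alpha x_j)^{N_j}f\Bigl(x_1,\dots,\frac{x_j}{1+\alpha x_j},\dots,x_t\Bigr).$$
Let $\xi\in\mathbb C^t$, and let $\xi'$ be obtained by replacing its $j$-th coordinate $\beta$ with $\beta/(1-\alpha\beta)$. The 1-jet of $f$ at $\xi$ and that of $h_\alpha f$ at $\xi'$ differ by an invertible linear map. The same is true if $\partial/\partial x_j$ is omitted from both jets. Note that $\xi'=\xi$ if $\beta=0$.

Writing $f=\sum_nf_nx_j^n$, we have
$$(h_\alpha f)^{(j)}=\sum_n\alpha^{N_j-n}f_n .$$

**3.3.** For $I\subset\{1,\dots,t\}$, put
$$T_I=\{x\in\mathbb C^t\mid x_j\ne0\iff j\in I\},\qquad S_I=\{k\in S\mid k_j=0\text{ for all }j\notin I\}.$$
We denote by $f|_I$ the restriction of $f$ to $T_I$, that is, the sum of the terms of $f$ with exponent in $S_I$. For a subspace $K\subset P$, let $K|_I$ be its image under restriction.

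We call $(\xi_1,\dots,\xi_r)\in T_I\times T^{r-1}$ *regular* if every square submatrix of $(\xi_i^k)_{i\le r,\,k\in S}$ without a zero row is invertible. General tuples are regular. Indeed, the nonzero terms in the expansion of such a determinant are distinct monomials in the coordinates of the $\xi_i$, and there is at least one such term.

Let $\omega\colon\mathbb Z^t\to\mathbb Z$ be a linear form that is injective on $S$. The *initial exponent* of a nonzero $f\in P$ is the exponent in $f$ on which $\omega$ is smallest. A subspace $K$ has exactly $\dim K$ initial exponents. For $\eta\in\mathbb C^\times$, put $\eta^\omega=(\eta^{\omega(e_1)},\dots,\eta^{\omega(e_t)})\in T$, where $e_1,\dots,e_t$ is the standard basis.

In the next two statements, the subspace $K$ is allowed to depend on the points $\xi_i$.

**3.4. Lemma.** *Let $(\xi_i)\in T_I\times T^{r-1}$ be regular, let $K\subset P$ be a subspace, and let $R\subset\{1,\dots,r\}$ satisfy $|R|\le\dim K$. If $1\in R$, assume $K|_I\ne0$. Then, for general $b\in T$, the functionals $f\mapsto f(b\xi_i)$ $(i\in R)$ are independent on $K$.*

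*Proof.* Choose $\omega$ so that it is smaller on $S_I$ than on the rest of $S$. Take $|R|$ elements $f_n\in K$ with initial terms $x^{k_n}$, where the $k_n$ are distinct. If $1\in R$, the assumption allows us to take one of the $k_n$ in $S_I$. As $\eta\to0$,
$$\det\bigl(f_n(\eta^\omega\xi_i)\bigr)=\eta^{\sum_n\omega(k_n)}\bigl(\det(\xi_i^{k_n})+O(\eta)\bigr).$$
The determinant on the right is nonzero by regularity. ∎

**3.5. Proposition.** *Let $(\xi_i)\in T_I\times T^{r-1}$ be regular, and let $K\subset P$ be a subspace. For general $b_{t+1},\dots,b_g\in T$, consider the $rs$ functionals $f\mapsto f(b_j\xi_i)$ on $K$.*

(1) *If $I=\{1,\dots,t\}$, their rank is $\min(rs,\dim K)$.*

(2) *If $\dim K\ge rs$ and $\dim K|_I\ge s$, they are independent.*

*Proof.* Both assertions are open in the $b_j$, so we may choose the $b_j$ one at a time. For (1), apply Lemma 3.4 at each step to the common kernel of the functionals already chosen.

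We prove (2) by induction on $s$. Let $s\ge1$, and let $K^0$ be the kernel of $K\to K|_I$. By Lemma 3.4, we can choose $b_g$ so that the $r$ functionals $f(b_g\xi_i)$ are independent on $K$, and those with $i\ge2$ have rank $\min(r-1,\dim K^0)$ on $K^0$.

Let $K'\subset K$ be the common kernel of these $r$ functionals. Then $\dim K'=\dim K-r\ge r(s-1)$. The functional with $i=1$ vanishes on $K^0$, so
$$\dim K'|_I=\dim K'-\max(0,\ \dim K^0-r+1)=\min(\dim K',\ \dim K|_I-1)\ge s-1.$$
Hence the induction hypothesis applies to $K'$. ∎

## 4. Independence of double points

In this section, we prove Theorem 1.2.

**4.1.** For $\xi=(\xi_1,\dots,\xi_r)\in(\mathbb C^t)^r$ and $b=(b_j)_{j>t}\in T^s$, let
$$\Psi_{\xi,b}\colon P\to\mathbb C^{r(g+1)}$$
send $f$ to the 1-jets of $F_f^0$ at the points $(\xi_i,0)$. Its components are
$$f(\xi_i),\qquad\frac{\partial f}{\partial x_j}(\xi_i)\quad(j\le t),\qquad f(b_j\xi_i)\quad(j>t).$$
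By Proposition 2.3 (1), it is a limit of maps $\Phi_z$ on the abelian varieties $A_\tau$.

**4.2.** Let $\xi\in T^r$ be general, and let $\rho$ be the codimension of the space $U\subset P$ of polynomials singular at all $\xi_i$. Proposition 3.5 (1), applied to $U$, shows that for general $b$,
$$\operatorname{rank}\Psi_{\xi,b}=\min(\rho+rs,\ d).$$
In a non-exceptional case, this is $\min(r(g+1),d)$ by Theorem 3.1. In an exceptional case with $s\ge1$, it is $d$, because $\rho\ge d-2$ and $r\ge3$. By 1.7 and 1.8, this proves Theorem 1.2 in these cases.

**4.3.** It remains to treat the exceptional cases with $s=0$. We must find one more condition than in the limit used above. Let $\xi$ and $U$ be as in 4.2, so that $U\ne0$.

By Theorem 3.1 for $r-1$ points, the conditions at $\xi_2,\dots,\xi_r$ are independent and have a nonzero common kernel. Hence the functional $f(\xi_1)$ is independent of them. The full set of $r(g+1)$ conditions is dependent. So, for some $j$, the condition $\partial f/\partial x_j(\xi_1)=0$ can be omitted without changing $U$.

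After a translation in $x_j$, we may assume that the $j$-th coordinate of $\xi_1$ is zero. After applying a general $h_\alpha$ from 3.2, we may also assume that $f^{(j)}\ne0$ for some $f\in U$. These operations preserve the property just obtained, and all other coordinates of the $\xi_i$ remain nonzero. By $(**)$, for general $c_{ij}$ the functional $f\mapsto G_{j,f}(\xi_1)$ is nonzero on $U$.

Let $\xi_1^\circ$ be the point $\xi_1$ with its $j$-th coordinate deleted. For $v_0\in\mathbb C$, define $\Psi'_{v_0}\colon P\to\mathbb C^{r(g+1)}$ by taking

- the 1-jets of $f$ at $\xi_2,\dots,\xi_r$, and
- the 1-jet of $f|_{x_j=0}+vG_{j,f}$ at $(v_0,\xi_1^\circ)$.

The kernel of $\Psi'_0$ is the hyperplane $\{f\in U\mid G_{j,f}(\xi_1)=0\}$ of $U$. So $\Psi'_0$ has rank $\min(r(g+1),d)$, and the same holds for $\Psi'_{v_0}$ with $v_0\ne0$ small.

By Propositions 2.3 (1) and 2.4, the latter map is a limit of maps $\Phi_z$. This finishes the proof of Theorem 1.2. ∎

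## 5. Hessians

In this section, we prove Theorem 1.3. Assume $r(g+1)<d$. The only exceptional case compatible with this inequality is $(2,2,2,2;3)$ with $s=0$. We treat it in 5.8 and exclude it until then.

**5.1.** Let $I\subset\{1,\dots,t\}$, $\xi_1\in T_I$, $b\in T^s$ and $f\in P$. Let $H_I(f)$ be the principal submatrix of $\operatorname{Hess}F^0_f(\xi_1,0)$ belonging to the variables $x_i$ $(i\in I)$ and $u_j$ $(j>t)$. Put
$$\Delta_I(f)=\det\Bigl(H_I(f)+\sum_{j>t}\mu_jE_{jj}\Bigr)\in\mathbb C[\mu_{t+1},\dots,\mu_g].$$

**5.2. Proposition.** *There are a subset $I$, a point $(\xi,b)\in(T_I\times T^{r-1})\times T^s$ with $\Psi_{\xi,b}$ surjective, and an element $f\in\operatorname{Ker}\Psi_{\xi,b}$ with the following properties.*

(1) *$f|_I\ne0$ and $\Delta_I(f)\ne0$.*

(2) *$f(b_j^{-1}\xi_1)\ne0$ for every $j>t$.*

(3) *$f^{(j)}|_I\ne0$ for every $j\le t$ with $j\notin I$.*

**5.3.** We first deduce Theorem 1.3 from this proposition.

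The map $\Psi_{\xi,b}$ does not involve the $c_{ij}$ with $i,j\le t$, so we may choose them to be general. By (2), (3) and $(**)$, we then have $G_{j,f}(\xi_1,0)\ne0$ for every $j\in\{1,\dots,g\}\setminus I$. These are exactly the indices of the zero coordinates of $(\xi_1,0)$.

Apply Proposition 2.3 at the points $(\xi_i,0)$. By 1.8, the corresponding maps $\Phi_z$ are surjective for small $\varepsilon$, and their kernels contain elements $f_\varepsilon$ tending to $f$. The Hessian of $F_{f_\varepsilon}$ at the first point tends to
$$\operatorname{Hess}F^0_f(\xi_1,0)+\sum_{j\notin I}\mu_jE_{jj},\qquad\mu_j=2\lambda_jG_{j,f}(\xi_1,0).$$
By the choice of the $\lambda_j$, the $\mu_j$ can be any nonzero numbers.

The determinant of this matrix is a nonzero polynomial in the $\mu_j$, because the coefficient of $\prod_{j\le t,\,j\notin I}\mu_j$ is $\Delta_I(f)$. So the Hessian is non-degenerate for general $\lambda_j$ and small $\varepsilon$. By 1.7, this is enough.

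We prove Proposition 5.2 in 5.4–5.7.

**5.4.** We define $I$. By Theorem 3.1, $r$ general double points impose independent conditions on $P$. By translation invariance, we can take the first of them to be the origin.

Fix general $\xi_2,\dots,\xi_r\in T$, and let $U'\subset P$ be the space of polynomials singular at these points. Then $U'$ surjects onto the 1-jets at the origin, and
$$\dim U'=d-(r-1)(t+1)\ge(r-1)s+g+2 .$$

Write $|k|=\sum_j k_j$. Choose $\omega$ as in 3.3 so that $\omega(k)<\omega(k')$ whenever $k,k'\in S$ and $|k|<|k'|$. Let $J$ be the set of the $g+2$ smallest initial exponents of $U'$. By the surjectivity onto 1-jets,
$$J=\{0,e_1,\dots,e_t\}\sqcup J',\qquad |J'|=s+1,$$
and $|k|\ge2$ for all $k\in J'$. Put
$$I=\{i\mid k_i>0\text{ for some }k\in J'\},\qquad J_I=J\cap S_I=\{0\}\cup\{e_i\mid i\in I\}\cup J'.$$
Thus $|J_I|=|I|+s+2$.

Let $P_J\subset P$ be the span of the $x^k$ with $k\in J$. Let $1_I\in T_I$ be the point whose nonzero coordinates are all equal to $1$.

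**5.5. Lemma.** *For general $b$, the one-point map $\Psi_{1_I,b}\colon P_J\to\mathbb C^{g+1}$ is surjective. A generator $f$ of its kernel satisfies* (1) *and* (2) *of Proposition 5.2 with $\xi_1=1_I$.*

*Proof.* Write $f=\sum_{k\in J}a_kx^k$. For $j\le t$ with $j\notin I$, we have $\partial f/\partial x_j(1_I)=a_{e_j}$. The other components of $\Psi_{1_I,b}$ are the sums $\sum_{k\in J_I}a_k\varphi(k)$, where $\varphi$ runs over the functions
$$1,\qquad k\mapsto k_i\quad(i\in I),\qquad k\mapsto b_j^k\quad(j>t).\tag{$\dagger$}$$
There are $|J_I|-1$ of these.

The functions $k\mapsto\beta^k$ $(\beta\in T)$ span $\mathbb C^{J_I}$. Hence any independent family in $\mathbb C^{J_I}$ can be completed to a basis by general functions of this form. We write $\delta_k$ for the indicator function of $k\in J_I$.

*Claim 1. For general $b$ and every $k\in J_I$, the functions $(\dagger)$ and $\delta_k$ form a basis of $\mathbb C^{J_I}$.*

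It is enough to see that $\delta_k$ is independent of $1$ and the coordinate functions. This holds if $J_I\setminus\{k\}$ affinely spans $\mathbb R^I$. That is clear for $k\in J'$. For $k=0$, use an element of $J'$, which lies off the hyperplane through the $e_i$. For $k=e_i$, use an element of $J'$ with positive $i$-th coordinate.

*Claim 2. For general $b$ and every $j>t$, the functions $(\dagger)$ and $k\mapsto b_j^{-k}$ form a basis of $\mathbb C^{J_I}$.*

Let $k^*\in J'$ be the element of $J$ on which $\omega$ is largest. Put $b_j=\eta^\omega$ and let $\eta\to0$. Then $b_j^k$ tends to $\delta_0$, and $\eta^{\omega(k^*)}b_j^{-k}$ tends to $\delta_{k^*}$.

Since $s\ge1$, the set $J_I\setminus\{0,k^*\}$ contains an element of $J'$ as well as the $e_i$ $(i\in I)$. So it affinely spans $\mathbb R^I$. It follows that $1$, the $k_i$, $b_j^k$ and $b_j^{-k}$ are independent for general $b_j$. We complete them to a basis with the other $s-1$ parameters.

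By Claim 1, the map $\Psi_{1_I,b}$ is surjective. Its kernel is generated by a polynomial $f=\sum_{k\in J_I}a_kx^k$ in which *every* $a_k$ is nonzero. In particular $f|_I\ne0$. Claim 2 gives (2).

It remains to show $\Delta_I(f)\ne0$. The bilinear form
$$\langle\varphi,\psi\rangle=\sum_{k\in J_I}a_k\varphi(k)\psi(k)$$
on $\mathbb C^{J_I}$ is non-degenerate. The functions $(\dagger)$ are a basis of the hyperplane $1^\perp$, and the radical of the form on this hyperplane is $\mathbb C\cdot1$. Hence the Gram matrix of the functions $k_i$ $(i\in I)$ and $b_j^k$ $(j>t)$ is invertible.

On the other hand, using $\sum_k a_kk_i=0$, we find at $(1_I,0)$ that
$$\frac{\partial^2F_f^0}{\partial x_i\partial x_{i'}}=\langle k_i,k_{i'}\rangle,\qquad
\frac{\partial^2F_f^0}{\partial x_i\partial u_j}=\langle k_i,b_j^k\rangle,\qquad
\frac{\partial^2F_f^0}{\partial u_j\partial u_{j'}}=\langle b_j^k,b_{j'}^k\rangle\quad(j\ne j'),$$
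while $\partial^2F^0_f/\partial u_j^2=0$. So the value of $\Delta_I(f)$ at $\mu_j=\langle b_j^k,b_j^k\rangle$ is the above Gram determinant, which is nonzero. ∎

**5.6.** We now obtain (1) and (2) for all $r$ points.

Let $K\subset U'$ consist of the polynomials all of whose exponents come after $J$ in the order given by $\omega$. Then $\dim K=\dim U'-(g+2)\ge(r-1)s$. Take $b$ general. By Proposition 3.5 (1), the functionals $f(b_j\xi_i)$ with $i\ge2$ are independent on $K$. Let $W\subset U'$ be their common kernel.

Thus the conditions at the last $r-1$ points are independent on $P$ and cut out $W$. Moreover $U'=W+K$. So, for each $k\in J$, the space $W$ contains a polynomial $f_k$ with initial term $x^k$. We have
$$\eta^{-\omega(k)}f_k(\eta^\omega x)\longrightarrow x^k\qquad(\eta\to0).$$

Put $\xi_1=\eta^\omega1_I$. The substitution $x\mapsto\eta^\omega x$ commutes with multiplication by the $b_j$, and it only rescales derivatives. By Lemma 5.5 and 1.8, for small $\eta$ the conditions at $\xi_1$ are independent on the span of the $f_k$, and their kernel contains a polynomial satisfying (1) and (2). In particular $\Psi_{\xi,b}$ is surjective.

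**5.7.** Let $\Omega\subset(T_I\times T^{r-1})\times T^s$ be the open set on which $\Psi_{\xi,b}$ is surjective. The kernels form a vector bundle on $\Omega$ with irreducible total space. Each requirement in Proposition 5.2 defines an open subset of this bundle. By 5.6, the subset defined by (1) and (2) is nonempty. It is therefore enough to satisfy (3) for one index $j$ at a time.

For $\xi\in T_I\times T^{r-1}$, let $U_\xi$ be the space of polynomials singular at all $\xi_i$. Let $\xi$ be general. By what we have proved, there is a $b$ such that $(\xi,b)\in\Omega$ and some $f\in\operatorname{Ker}\Psi_{\xi,b}$ has $f|_I\ne0$. The $s$ functionals $f\mapsto f(b_l\xi_1)$ $(l>t)$ are then independent on $U_\xi$, and they factor through $U_\xi|_I$. Hence
$$\dim U_\xi=d-r(t+1)\ge rs+1,\qquad\dim U_\xi|_I\ge s+1 .$$

Take $f\in U_\xi$ with $f|_I\ne0$, and apply $h_\alpha$ from 3.2 for the index $j\notin I$. As a polynomial in $\alpha$, the restriction $(h_\alpha f)^{(j)}|_I$ has leading term $\alpha^{N_j}f|_I$. So it is nonzero for general $\alpha$. The transformed points again lie in $T_I\times T^{r-1}$ and impose independent conditions. By openness, for general $\xi$ there is a coefficient $\psi(f)$ of $f^{(j)}|_I$ which is a nonzero functional on $U_\xi$.

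Let $K\subset U_\xi$ be the kernel of $\psi$. Then $\dim K\ge rs$ and $\dim K|_I\ge s$. By Proposition 3.5 (2), for general $b$ the $rs$ functionals $f(b_l\xi_i)$ are independent on $K$. Therefore $(\xi,b)\in\Omega$ and
$$U_\xi=K+\operatorname{Ker}\Psi_{\xi,b}.$$
So $\psi$ does not vanish on $\operatorname{Ker}\Psi_{\xi,b}$. This gives (3) for the index $j$, and Proposition 5.2 is proved. ∎

**5.8.** Finally, let the type be $(2,2,2,2)$ and let $r=3$. We use the map $\Psi'_0$ of 4.3 with $j=1$.

Regard $P$ as $H^0((\mathbb P^1)^4,\mathcal O(1,1,1,1))$, and take
$$\xi_2=(-1,0,0,0),\quad\xi_3=(\infty,\infty,\infty,\infty),\quad\xi_1^\circ=(1,1,1),\quad(c_{12}^{-2},c_{13}^{-2},c_{14}^{-2})=(1,3,2).$$
Singularity at $\xi_2$ and $\xi_3$ imposes ten independent conditions. They leave the polynomials
$$f=(1+x_1)\ell+Q,$$
where $\ell$ is a linear form in $x_2,x_3,x_4$ and $Q=\alpha x_3x_4+\beta x_2x_4+\gamma x_2x_3$. Here
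$$f|_{x_1=0}+vG_{1,f}=\ell+Q+v\,\ell(x_2,3x_3,2x_4).$$

This function is singular at $(v,x_2,x_3,x_4)=(0,1,1,1)$ if and only if
$$\alpha+\beta+\gamma=0,\qquad\ell=\alpha x_2+\beta x_3+\gamma x_4,\qquad\alpha+3\beta+2\gamma=0 .$$
So $\Psi_0'$ is surjective, and its kernel is generated by the solution $(\alpha,\beta,\gamma)=(1,1,-2)$. The Hessian determinant in the variables $(x_2,x_3,x_4,v)$ is
$$\det\begin{pmatrix}0&-2&1&1\\-2&0&1&3\\1&1&0&-4\\1&3&-4&0\end{pmatrix}=4 .$$

By 1.8, surjectivity and non-degeneracy persist when $\xi_2$ and $\xi_3$ are moved slightly into $T$ and $v_0=0$ is replaced with a small $v_0\ne0$. By Propositions 2.3 (1) and 2.4, they then persist on $A_\tau$ for small $\varepsilon$. Theorem 1.3 now follows from 1.7 in all cases. ∎

## 6. Secant varieties

We deduce Theorem 1.4 and Corollary 1.5.

**6.1.** Let $\varphi$ be a local lift to $H^0(L)^*$ of the map given by $|L|$. The cone over $\sigma_r(X)$ is parametrized by $(a_i,z_i)_i\mapsto\sum_i a_i\varphi(z_i)$. When all $a_i$ are nonzero, the image of the differential is the annihilator of $\operatorname{Ker}\Phi_z$. This is Terracini's lemma. Theorem 1.2 therefore gives the dimension of $\sigma_r(X)$.

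**6.2.** Assume $r(g+1)<d$. Then $\dim X=g$. We prove uniqueness by the argument of [CC1] and [CC2].

Let $Y$ be the variety of pairs $(z,h)$, with $z\in A^r$ general and $h\in\mathbb P(\operatorname{Ker}\Phi_z)$. It is irreducible of dimension
$$rg+d-1-r(g+1)=d-1-r .$$
By 6.1, it dominates the dual variety of $\sigma_r(X)$. By Theorem 1.3, for general $(z,h)$ the $z_i$ are isolated singular points of the divisor $h$. So this dominant map is generically finite, and the dual variety has dimension $d-1-r$.

By biduality, a general tangent hyperplane $h$ of $\sigma_r(X)$ is tangent along a linear space $\Lambda_h$ of dimension $r-1$.

Let $p\in\sigma_r(X)$ be general, and let $h$ be a general hyperplane tangent at $p$. Since $p\notin\sigma_{r-1}(X)$, any $r$ points of $X$ whose span contains $p$ are linearly independent. The variety of $r$ independent points of $X$ together with a point of their span is irreducible, and it has the same dimension as $\sigma_r(X)$. Hence *every* decomposition of $p$ is general in this variety.

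By 6.1, the hyperplane $h$ is therefore tangent along the span of each decomposition of $p$. All these spans are thus equal to $\Lambda_h$.

Finally, $r\le d-1-g$, which is the codimension of $X$. By the general position theorem (see [CC1]), the span of $r$ general points of $X$ then meets $X$ only in those points. So the decomposition is unique, and Theorem 1.4 is proved. ∎

**6.3.** Let $\Theta[\kappa]$, for $\kappa\in(\mathbb Z/2\mathbb Z)^g$, be the standard basis of the theta functions of order two. The addition formula
$$\theta(w+z)\,\theta(w-z)=\sum_\kappa\Theta[\kappa](z)\,\Theta[\kappa](w)$$
identifies the Kummer variety $X=A/\pm1$ with the set of these products, taken up to scalars. Corollary 1.5 is therefore Theorem 1.4 for the type $(2,\dots,2)$. ∎
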